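\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[margin=25mm]{geometry}
\usepackage[round]{natbib}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\bm{x}}\newcommand{\y}{\bm{y}}\newcommand{\z}{\bm{z}}
\newcommand{\w}{\bm{w}}\newcommand{\uu}{\bm{u}}\newcommand{\vv}{\bm{v}}
\newcommand{\A}{\bm{A}}\newcommand{\B}{\bm{B}}\newcommand{\C}{\bm{C}}
\newcommand{\cc}{\bm{c}}\newcommand{\dd}{\bm{d}}\newcommand{\rr}{\bm{r}}
\newcommand{\zt}{\bm{\zeta}}\newcommand{\lam}{\bm{\lambda}}\newcommand{\mm}{\bm{\mu}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\aff}{aff}

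\title{Exact Pareto Adaptive Robust Optimality\\ via Iterated Regret}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A worst-case optimal solution of a two-stage Adaptive Robust Optimization (ARO) problem is Pareto Adaptive Robustly Optimal (PARO) if no other solution is as good in every scenario and better in one. PARO solutions are known to exist, but general methods for finding them have had no bound on their number of steps. We show that an exact PARO solution can be computed with a solver for ordinary worst-case problems. Minimizing the maximum regret over the remaining candidates either produces a PARO solution or lowers the dimension of the candidate set. For $n$ continuous here-and-now variables with certain constraint coefficients and a polyhedral uncertainty set, this yields a PARO solution after at most $n$ additional linear ARO problems of polynomial size. For mixed-binary decisions whose continuous variables have certain coefficients, a randomized method needs polynomially many ARO problems in expectation, and at most $11n+1$ in the purely binary case.

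We also determine why these results cannot be much better. Finding a PARO solution is NP-hard with one decision and one uncertain parameter, even if every decision is worst-case optimal. If uncertain constraint coefficients multiply continuous decisions, every PARO solution may need exponentially many bits. In all of these models, one additional sampled problem confines any possible Pareto improvement to a set of scenarios of small probability.

\medskip\noindent\textit{Keywords:} Robust optimization; adaptive robust optimization; Pareto optimality; minimax regret; computational complexity
\end{abstract}

\section{Introduction}\label{sec:intro}
Robust optimization ranks decisions by their worst-case cost. This ranking often has ties, and tied decisions may behave very differently outside the worst case. For static linear problems, \citet{Iancu14} resolved the difficulty. They showed that one additional problem, of the same kind as the original, turns any worst-case optimal solution into one that cannot be Pareto dominated.

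Ties also occur in Adaptive Robust Optimization (ARO), where some decisions are taken after the uncertainty is revealed \citep{BenTal04,DeRuiter16}. \citet{Bertsimas22} formalized the corresponding notion, Pareto Adaptive Robust Optimality (PARO), and proved that PARO solutions exist. They also showed that applying the static method to linear decision rules can give a dominated solution. How to compute a PARO solution was left largely open. Their existence proof minimizes an integral of the optimal recourse cost, and evaluating such integrals is \#P-hard \citep{Hanasusanto16,Buchheim26}. Their exact special cases need either cost-free recourse or a uniqueness condition. Their general algorithm comes without a termination proof or an iteration bound, and they close by asking for tractable methods for more general problems.

This paper gives the adaptive counterpart of the result of \citet{Iancu14}: an exact reduction from PARO to polynomially many ordinary ARO problems. The following example shows the idea.

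\begin{example}\label{ex:crew}\small
A repair is finished when three parallel activities have ended. A crew stationed at $x_1\in[0,1]$ travels to a failure at $z_1$. A second decision $x_2\in[0,1]$ causes a preparation time $x_2/4$. A permit takes time $z_2$. The scenario $\z\in[0,1]^2$ is revealed after $\x$ is chosen, and the completion time is a Stage-2 variable with optimal value
\[
f(\x,\z)=\max\{|x_1-z_1|,\ x_2/4,\ z_2\}.
\]
Every $\x$ has worst-case cost $1$. The worst case is a late permit, about which nothing can be done.

Regret ignores such scenarios. The best cost in hindsight is $z_2$, so the maximum regret of $\x$ is $\max\{x_1,1-x_1,x_2/4\}$. Its minimizers form the segment $x_1=1/2$. They are not all PARO: $(1/2,1)$ is dominated by $(1/2,0)$, which is strictly better at $\z=(1/2,0)$. However, the candidate set has lost a dimension.

We now measure regret only against decisions with $x_1=1/2$. The best cost in hindsight becomes $\max\{|1/2-z_1|,z_2\}$, and the maximum regret becomes $x_2/4$. The minimizer $(1/2,0)$ has zero regret, and it is PARO.
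\hfill$\blacktriangle$
\end{example}

The loss of a dimension in Example~\ref{ex:crew} is a general phenomenon. We show that it happens whenever the minimax regret is positive, however many scenarios there are.

\subsection*{Findings and Contributions}
We study two-stage linear problems with fixed, continuous recourse and $n$ here-and-now variables.
\begin{enumerate}
\item \emph{Iterated Regret.} For any family of convex scenario costs, at most $n$ rounds of regret minimization lead to an undominated decision (Theorem~\ref{thm:regret}).
\item \emph{PARO from an ARO Solver.} Suppose the here-and-now variables are continuous and their constraint coefficients are certain. Then any worst-case optimal solution can be improved to an exact PARO solution by solving at most $n$ ARO problems of polynomial size (Theorem~\ref{thm:main}). Computing PARO solutions is therefore polynomially equivalent to computing worst-case optimal ones. It takes polynomial time if the number of recourse variables is fixed.
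\item \emph{Binary Decisions.} A randomized method extends the reduction to mixed-binary problems, with arbitrary affine uncertainty in the coefficients of the binary variables (Theorem~\ref{thm:mixed}). This covers the facility location model of \citet{Bertsimas22}.
\item \emph{Limits.} Finding a PARO solution is NP-hard even if the worst-case problem is trivial (Theorem~\ref{thm:hard}). With uncertain constraint coefficients on continuous variables, all PARO solutions can be exponentially long (Theorem~\ref{thm:bits}). Both obstacles disappear if improvements on rare scenarios are tolerated (Theorem~\ref{thm:sample}).
\end{enumerate}

Several ingredients have a history. Minimax regret goes back to \citet{Savage51}, and \citet{Halpern12} iterate it as a solution concept for games. Sequences of minimax problems that lower a dimension are familiar from the nucleolus \citep{Maschler79}, where the objectives are finitely many and linear. \citet{Poursoltani22} showed that a two-stage regret problem can be written as an ARO problem by adding the hindsight decision to the uncertain parameters, and we use their reformulation. Our treatment of binary variables draws on hashing \citep{Valiant86}, on random sampling of violated constraints \citep{Clarkson95}, and on size bounds for quantifier elimination \citep{Sontag85}. To our knowledge, the dimension bound for iterated regret, the reductions from PARO to ARO and the lower bounds are new. The static theory has been extended to Euclidean spaces by \citet{Adelhuette23}. For the complexity of worst-case problems we refer to \citet{Goerigk22} and \citet{Poss26}.

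\subsection*{Notation and Organization}
Vectors and matrices are written in bold, and $\aff S$ is the affine hull of $S$. The \emph{size} of a rational object is its binary encoding length. ``Polynomial'' refers to the size of the instance and of the starting solution, if there is one.

Section~\ref{sec:setting} describes the model and Section~\ref{sec:regret} analyzes iterated regret. Sections~\ref{sec:cont} and~\ref{sec:mixed} construct PARO solutions for continuous and mixed-binary decisions. Section~\ref{sec:limits} contains the lower bounds and the sampling result, and Section~\ref{sec:conclusion} concludes. The longer proofs are in Appendix~\ref{app}.

\section{Pareto Optimality in Adaptive Robust Optimization}\label{sec:setting}
We consider the model of \citet{Bertsimas22}:
\begin{subequations}\label{P}
\begin{align}
\min_{\x,\y(\cdot)}\ &\max_{\z\in U}\ \cc(\z)^\top\x+\dd^\top\y(\z),\\
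\text{s.t.}\ &\A(\z)\x+\B\y(\z)\le\rr(\z),\quad\forall\z\in U.\label{Pcon}
\end{align}
\end{subequations}
Here $\x\in\R^n$ is the Stage-1 decision, $\y(\z)\in\R^{n_y}$ is the Stage-2 decision, and there are $m$ constraints. The set $U\subseteq\R^L$ is compact and convex, and $\A(\z)$, $\cc(\z)$ and $\rr(\z)$ are affine in $\z$. A coefficient is \emph{certain} if it does not depend on $\z$. Some entries of $\x$ may be required to be binary.

We assume that \eqref{P} is feasible with finite value $\OPT$, and that $\x$ is bounded. After rescaling, \eqref{Pcon} then contains the constraints $\x\in K:=[0,1]^n$. In statements about sizes and running times, the data are integral and $U$ is a polytope given by inequalities. After reparametrizing, we may take it to be full-dimensional.

A feasible pair $(\x,\y(\cdot))$ is \emph{adaptive robustly optimal} (also abbreviated ARO) if its cost is at most $\OPT$ in every scenario.

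\begin{definition}[Pareto Adaptive Robustly Optimal]
An ARO pair is PARO if no ARO pair has at most its cost in every scenario and a smaller cost in some scenario. A Stage-1 decision is ARO or PARO if it belongs to such a pair. \hfill$\blacksquare$
\end{definition}

The cost of $\x$ under optimal recourse is
\begin{equation}\label{f}
f(\x,\z)=\cc(\z)^\top\x+\min_{\y}\{\dd^\top\y:\A(\z)\x+\B\y\le\rr(\z)\},
\end{equation}
with value $+\infty$ if no feasible $\y$ exists. Since $\OPT$ is finite, the polyhedron $\{\lam\le\bm0:\B^\top\lam=\dd\}$ is nonempty. Let $\Lambda$ be its set of vertices. Wherever $f$ is finite,
\begin{equation}\label{dual}
f(\x,\z)=\cc(\z)^\top\x+\max_{\lam\in\Lambda}\lam^\top(\rr(\z)-\A(\z)\x).
\end{equation}
Thus $f$ is convex and lower semicontinuous in $\x$, and bounded below on $K\times U$.

We write $\x'\preceq\x$ if $f(\x',\z)\le f(\x,\z)$ for all $\z\in U$. If the inequality is also strict for some $\z$, we write $\x'\prec\x$ and say that $\x'$ \emph{dominates} $\x$. Only decisions that satisfy the integrality requirements are compared.

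\begin{lemma}\label{lem:profile}
An ARO decision $\x$ is PARO if and only if no decision dominates it.
\end{lemma}
\begin{proof}
Every feasible $\x$ has a piecewise linear rule $\y_{\x}(\cdot)$ that attains the minimum in \eqref{f} in all scenarios \citep[Lemma~3 and the remark after it]{Bertsimas22}. A pair that improves on $(\x,\y_{\x})$ has a Stage-1 decision $\x'\prec\x$. Conversely, if $\x'\prec\x$, then $(\x',\y_{\x'})$ is ARO and improves on every feasible pair $(\x,\y(\cdot))$.
\end{proof}

It therefore suffices to find the Stage-1 decision. Solving \eqref{f} once $\z$ is known completes it to a PARO pair.

\begin{definition}[Saturated]
A set $X$ of decisions is saturated if $\x\in X$ and $\x'\preceq\x$ imply $\x'\in X$. \hfill$\blacksquare$
\end{definition}
The set of all ARO decisions is saturated, and so is $\{\x:\x\preceq\hat\x\}$ for any $\hat\x$. A point of a saturated set can only be dominated from within that set.

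\section{Properties of Iterated Regret}\label{sec:regret}
In this section $\x$ is continuous. We begin with the geometric fact behind Example~\ref{ex:crew}.

\begin{lemma}\label{lem:drop}
Let $S\subseteq\R^n$ be bounded and convex. Let $g_i:S\to\R\cup\{+\infty\}$, $i\in I$, be convex functions with $\inf_S g_i\le0$, and put $g=\sup_i g_i$. Suppose $g$ attains a minimum $\rho$ on a convex set $F\subseteq S$, with $0<\rho<\infty$. Then the set $F^*$ of minimizers satisfies $\dim F^*<\dim S$.
\end{lemma}
\begin{proof}
Suppose not. Then the convex set $F^*$ contains a ball in $\aff S$, with center $\x$ and radius $\eta>0$. Let $D>0$ bound the diameter of $S$, and put $\theta=\eta/(\eta+D)$. For any $\x'\in S$, the point $\x''=\x+(\eta/D)(\x-\x')$ lies in the ball, and $\x=\theta\x'+(1-\theta)\x''$. Hence
\[
g_i(\x)\le\theta g_i(\x')+(1-\theta)\rho .
\]
Taking the infimum over $\x'$ and then the supremum over $i$ gives $\rho\le(1-\theta)\rho$, a contradiction.
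\end{proof}

For an affine subspace $E$, define the maximum regret against $E$ by
\[
R_E(\x)=\sup_{\z\in U}\Big[f(\x,\z)-\min_{\x'\in E\cap K}f(\x',\z)\Big].
\]
Algorithm~\ref{alg:regret} minimizes this quantity repeatedly. The hindsight decision $\x'$ ranges over an affine subspace that contains the candidates, and not over the candidates themselves. This will keep the problems small.

\begin{algorithm}[htb]
\KwIn{A saturated set $X_0$ and an affine subspace $E_0\supseteq X_0$}
\For{$k=0,1,2,\dots$}{
\lIf{$\dim E_k=0$}{\Return $X_k$}
Let $\rho_k=\min_{\x\in X_k}R_{E_k}(\x)$ and $X_{k+1}=\{\x\in X_k:R_{E_k}(\x)\le\rho_k\}$\;
\lIf{$\rho_k=0$}{\Return $X_{k+1}$}
Choose an affine subspace $E_{k+1}$ with $X_{k+1}\subseteq E_{k+1}\subsetneq E_k$\;
}
\caption{Iterated regret}\label{alg:regret}
\end{algorithm}

\begin{theorem}\label{thm:regret}
Let $K\subseteq\R^n$ be compact and convex, and let $U$ be any nonempty set. Let $f:K\times U\to\R\cup\{+\infty\}$ be bounded below, and convex and lower semicontinuous in $\x$. Let $X_0\subseteq K$ be nonempty, compact, convex and saturated, with $f$ bounded above on $X_0\times U$. Then Algorithm~\ref{alg:regret} is well defined and solves at most $\dim E_0\le n$ regret problems. It returns a nonempty subset of $X_0$ in which no point is dominated.
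\end{theorem}
\begin{proof}
Suppose $X_k\subseteq E_k$ is nonempty, compact, convex and saturated. On $X_k$, the function $R_{E_k}$ is finite, nonnegative, convex and lower semicontinuous. So $X_{k+1}$ is nonempty, compact and convex. It is saturated because $\x'\preceq\x$ implies $R_{E_k}(\x')\le R_{E_k}(\x)$.

If $\rho_k>0$, apply Lemma~\ref{lem:drop} with $S=E_k\cap K$, $F=X_k$ and $g_{\z}=f(\cdot,\z)-\min_Sf(\cdot,\z)$. It shows that $\aff X_{k+1}$ is a valid choice for $E_{k+1}$. Each round that does not stop lowers $\dim E_k$, which proves the bound.

If $\dim E_k=0$, then $X_k$ is a saturated singleton, so its point is not dominated. If $\rho_k=0$, take $\x\in X_{k+1}$ and $\x'\preceq\x$. Then $\x'\in X_k\subseteq E_k\cap K$, and zero regret gives $\x\preceq\x'$. So $\x'$ does not dominate $\x$.
\end{proof}

For problem \eqref{P}, we may take $X_0$ to be the set of ARO decisions, or $\{\x:\x\preceq\hat\x\}$ for an ARO decision $\hat\x$. Every point returned is then PARO. The theorem uses no linearity and no structure of $U$. It applies equally to convex recourse, and to distributionally robust problems, in which $\z$ is a distribution and $f$ an expected cost.

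\section{Constructing PARO Solutions - Continuous Decisions}\label{sec:cont}
We now implement Algorithm~\ref{alg:regret} with an ARO solver. Throughout the section, $U$ is a polytope.

\subsection{Regret problems are ARO problems}
All constraints that we need have one form. A \emph{block} is a nonempty polytope $Z$ with affine maps $\z:Z\to U$ and $\tau:Z\to\R$. It imposes on $(\x,t)$ the condition
\begin{equation}\label{block}
f(\x,\z(\zt))\le\tau(\zt)+t,\quad\forall\zt\in Z.
\end{equation}
By \eqref{f}, this says that some rule $\y(\zt)$ satisfies, with $\z=\z(\zt)$,
\[
\A(\z)\x+\B\y(\zt)\le\rr(\z),\qquad \cc(\z)^\top\x+\dd^\top\y(\zt)\le\tau(\zt)+t,\qquad\forall\zt\in Z.
\]
Linear optimization subject to several blocks and to deterministic linear constraints is therefore an ARO problem. Its uncertainty set is the product of the polytopes $Z$, and it has one copy of the recourse variables per block.

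By Cramer's rule, there is an integer $M$ of polynomial size such that, for $\x\in K$ and $\z\in U$, a finite minimum in \eqref{f} is attained with $\|\y\|_\infty\le M$. We use two kinds of blocks. The condition $\x\preceq\hat\x$ is the block with $t=0$ and
\begin{equation}\label{domblock}
Z=\{(\z,\y):\z\in U,\ \A(\z)\hat\x+\B\y\le\rr(\z),\ \|\y\|_\infty\le M\},\qquad\tau=\cc(\z)^\top\hat\x+\dd^\top\y.
\end{equation}
If $\A$ and $\cc$ are certain, then $R_E(\x)\le t$ is the block of \citet{Poursoltani22} with
\begin{equation}\label{regblock}
Z=\{(\z,\x',\y'):\z\in U,\ \x'\in E,\ \A\x'+\B\y'\le\rr(\z),\ \|\y'\|_\infty\le M\},\qquad\tau=\cc^\top\x'+\dd^\top\y'.
\end{equation}
Round $k$ of Algorithm~\ref{alg:regret} is thus the following ARO problem. Minimize $t$ subject to $\x\in E_k$, the blocks that define $X_0$, the blocks $R_{E_j}(\x)\le\rho_j$ for $j<k$, and the block $R_{E_k}(\x)\le t$.

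By \emph{solving} an ARO problem we mean detecting infeasibility, or finding the optimal value and an optimal Stage-1 decision. If Stage 1 is continuous, we also ask for a \emph{certificate}. This is a nonempty finite set of vertices of the uncertainty set such that imposing the constraints only at these vertices leaves the optimal value unchanged. The column-and-constraint generation method of \citet{Zeng13}, run to optimality over vertices, ends with such a set. The certificate supplies the next subspace.

\begin{lemma}\label{lem:next}
Let $\A$ and $\cc$ be certain, and let $\rho_k>0$. Let $F^*$ be the set of optimal $\x$ in the problem of round $k$, relaxed to the scenarios of a certificate. Then $X_{k+1}\subseteq\aff F^*\subsetneq E_k$.
\end{lemma}
\begin{proof}
The relaxation has value $\rho_k$, so $X_{k+1}\subseteq F^*$. Let $S=E_k\cap K$, and let $F\subseteq S$ be the set of points that satisfy the earlier blocks at the scenarios of the certificate. For each certificate scenario $\zt=(\z,\x',\y')$ of the last block, put $g_{\zt}=f(\cdot,\z)-\tau(\zt)$. Then $\x'\in S$ and $g_{\zt}(\x')\le0$. Lemma~\ref{lem:drop} gives $\dim F^*<\dim E_k$.
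\end{proof}

The set $F^*$ is a projection of an explicit polyhedron, so its affine hull can be found by linear programming. We store it in reduced row echelon form.

\subsection{Uncertain Stage-1 costs}
Write $\cc(\z)=\cc^0+\C\z$. If $\C\ne\bm0$, the function $\tau$ in \eqref{regblock} is no longer affine. One well-chosen scenario removes this difficulty.

\begin{lemma}\label{lem:generic}
Let $\A$ be certain and let $\hat\x$ be a rational ARO decision. One can compute in polynomial time a scenario $\bar\z\in U$ such that $\C^\top\x$ is constant on the set of minimizers of $f(\x,\bar\z)$ subject to $\x\preceq\hat\x$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:generic}.
\end{proof}

The set of minimizers is saturated. On it, the uncertain part of the Stage-1 cost is the same for all decisions, so it affects neither dominance nor regret.

\subsection{The reduction}
It remains to control the numbers. If each round increased their size by a constant factor, the last problem would be exponentially large. We show in Appendix~\ref{app:size} that the increase is only additive when $\A$ is certain.

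\begin{theorem}\label{thm:main}
Let $\x$ be continuous and let $\A$ be certain. Given a rational ARO decision $\hat\x$, a PARO decision $\x^*\preceq\hat\x$ can be computed by solving at most $n$ ARO problems. Each has polynomial size, fixed recourse, a polyhedral uncertainty set, and at most $n+1$ copies of the recourse variables. The remaining work is polynomial in the size of the input and of the solver's output.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\begin{corollary}\label{cor:np}
Let $\x$ be continuous and let $\A$ be certain. Consider the tasks of computing a PARO decision and of testing whether a given rational decision is PARO.
\begin{enumerate}
\item[(i)] Both can be done in polynomial time with an NP oracle.
\item[(ii)] Both can be done in polynomial time if $n_y$ is fixed.
\end{enumerate}
\end{corollary}
\begin{proof}
See Appendix~\ref{app:np}.
\end{proof}

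Worst-case optimization is NP-hard for this class \citep{Guslitser02,Minoux11}. By part (i), computing a PARO decision is equivalent to it under polynomial-time Turing reductions. Part (ii) with $n_y=1$ covers static problems whose cost is a maximum of affine functions of $(\x,\z)$.

\section{Constructing PARO Solutions - Mixed-Binary Decisions}\label{sec:mixed}
Let $\x=(\w,\uu)$, with $\w\in\{0,1\}^p$ and $\uu\in[0,1]^{n-p}$. We assume that the coefficients of $\uu$ in $\A(\z)$ and $\cc(\z)$ are certain. Those of $\w$ may be uncertain. Lemma~\ref{lem:drop} no longer applies to the whole decision, but Algorithm~\ref{alg:regret} can be used once $\w$ is fixed. Define
\[
W(\x)=\{\w'\in\{0,1\}^p:(\w',\uu')\prec\x\text{ for some }\uu'\}.
\]
An ARO decision $\x$ is PARO exactly when $W(\x)$ is empty. Moving to an arbitrary element of $W(\x)$ may remove only that element. Algorithm~\ref{alg:mixed} therefore moves to a random one, which it selects with a hash function as objective.

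\begin{algorithm}[htb]
\KwIn{A rational ARO decision $\hat\x$}
Set $\x=\hat\x$\;
\While{true}{
Draw $\bm\Gamma\in\{0,1\}^{(p+2)\times p}$ and $\bm b\in\{0,1\}^{p+2}$ uniformly at random\;
Let $h(\w)$ be the integer with binary digits $\bm\Gamma\w+\bm b\bmod2$\;
Find $\w'\in W(\x)$ minimizing $h$; if there is none, \Return $\x$\;
Fix $\w'$ and run Algorithm~\ref{alg:regret} on $X_0=\{\uu':(\w',\uu')\preceq\x\}$, using Lemma~\ref{lem:next}\;
Set $\x=(\w',\uu')$, where $\uu'$ is the lexicographically smallest point returned\;
}
\caption{Randomized method for mixed-binary decisions}\label{alg:mixed}
\end{algorithm}

\begin{theorem}\label{thm:mixed}
Algorithm~\ref{alg:mixed} always returns a PARO decision $\x^*\preceq\hat\x$. Each iteration solves at most $2n+1$ ARO problems with a continuous or mixed-binary first stage. The expected number of iterations, and the expected total size of these problems, are polynomial. If all Stage-1 variables are binary, the expected total number of ARO problems is at most $11n+1$.
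\end{theorem}
\begin{proof}
See Appendix~\ref{app:mixed}.
\end{proof}

In the purely binary case, a random dominating decision is likely to halve the number of dominating decisions. In the mixed case this argument fails, because the outcome depends on how $\w'$ is completed. The proof uses instead that there are only exponentially many different sets $W(\x)$, as a consequence of Fourier-Motzkin elimination.

\section{Limits of Exact Methods}\label{sec:limits}
\subsection{One decision and one uncertain parameter}
The auxiliary problems above have larger uncertainty sets than \eqref{P}, so they may be hard even when \eqref{P} is easy. Unlike in the static linear case, this cannot be avoided. With one uncertain parameter, \eqref{P} is a linear program over two scenarios. Nevertheless, the following holds.

\begin{theorem}\label{thm:hard}
Consider instances with one continuous Stage-1 variable and one uncertain parameter, which occurs only in $\rr$, such that every $x\in[0,1]$ is ARO. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm returns, for all such instances, a number at distance less than $1/2$ from a PARO decision.
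\end{theorem}
\begin{proof}
See Appendix~\ref{app:hard}.
\end{proof}

\subsection{Uncertain constraint coefficients}
For polyhedral $U$, there is always an ARO decision of polynomial size, also when $\A$ is uncertain. This is false for PARO decisions. Consequently, the assumption on $\A$ in Theorem~\ref{thm:main} cannot be dropped, whatever solver is available.

\begin{theorem}\label{thm:bits}
For every $n$ there is an instance with $n$ continuous Stage-1 variables, $U=[0,1]^{n+1}$, $O(n)$ constraints and coefficients from a fixed finite set, in which $\x=\bm0$ is ARO and every PARO decision satisfies
\[
0<x_n<2^{-2^n}.
\]
In particular, every rational PARO decision has size greater than $2^n$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:bits}.
\end{proof}

\subsection{Ignoring rare scenarios}
Both lower bounds depend on scenarios that are hard to hit by sampling. The next result holds for the full model \eqref{P}, with mixed-binary decisions and arbitrary affine uncertainty.

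\begin{theorem}\label{thm:sample}
Let $\mathbb{P}$ be a distribution on $U$, and let $0<\epsilon,\delta<1$. Draw independent scenarios $\z^1,\dots,\z^N$ from $\mathbb{P}$, where $N\ge\kappa\,(nm\log(2/\epsilon)+\log(1/\delta))/\epsilon$ for a suitable absolute constant $\kappa$. Let $\x^*$ minimize $\sum_if(\x,\z^i)$ over the ARO decisions. With probability at least $1-\delta$, every $\x'\preceq\x^*$ satisfies
\[
\mathbb{P}\{\z:f(\x',\z)<f(\x^*,\z)\}\le\epsilon .
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:sample}.
\end{proof}

Computing $\x^*$ is a single ARO problem. It has the original uncertainty set, and $N$ copies of the recourse variables in Stage 1.

\section{Conclusion}\label{sec:conclusion}
Exact Pareto optimality in two-stage robust optimization reduces to worst-case optimization for two broad classes. The first has continuous decisions with certain constraint coefficients. The second has mixed-binary decisions whose continuous variables have certain coefficients. The main tool is that a positive minimax regret lowers the dimension of the candidate set. The lower bounds show that the auxiliary problems can be harder than the original one, and that uncertain constraint coefficients on continuous variables rule out any polynomial reduction with explicit output.

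Our bounds count ARO problems, each of which is NP-hard in general, and we have not tested the methods numerically. It is open whether Algorithm~\ref{alg:mixed} can be made deterministic. Theorem~\ref{thm:mixed} also does not cover mixed-binary problems whose continuous variables have uncertain costs.

\appendix
\numberwithin{equation}{section}
\section{Technical Lemmas and Proofs}\label{app}

\subsection{Bounds on the size of the regret problems}\label{app:size}
We first eliminate the recourse variables from a block. Each extreme ray of the cone
\[
\{(\mm,\mu_0)\ge\bm0:\B^\top\mm+\mu_0\dd=\bm0\}
\]
has an integral generator with at most $n_y+1$ nonzero entries, which are subdeterminants of the data up to sign. Let $\mathcal M$ be the set of these generators. By Farkas' lemma, \eqref{block} is equivalent to
\begin{equation}\label{fme}
\big(\A(\z)^\top\mm+\mu_0\cc(\z)\big)^\top\x-\mu_0t\ \le\ \mm^\top\rr(\z)+\mu_0\tau(\zt),\qquad \z=\z(\zt),
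\end{equation}
for all $(\mm,\mu_0)\in\mathcal M$ and all vertices $\zt$ of $Z$. Vertices suffice because both sides are affine in $\zt$. If $\A$ and $\cc$ are certain, the left-hand side does not depend on the block.

In that case, let $H$ be an integer that bounds in absolute value the data of \eqref{P} and $U$, the number $M$, and the coefficients on the left of \eqref{fme}. We can choose $\log H$ polynomial. Put $\Delta=N!\,H^N$ with $N=L+n+n_y+1$. This bounds every subdeterminant of an integral matrix with at most $N$ columns and entries bounded by $H$. Call a rational vector \emph{$D$-regular} if it becomes integral when multiplied by $Dq$, for some positive integer $q\le\Delta$.

\begin{lemma}\label{lem:size}
Let $\A$ and $\cc$ be certain, and run Algorithm~\ref{alg:regret} with the subspaces of Lemma~\ref{lem:next}. Suppose that $E_0=\{\x:\bm G_0\x=\bm g_0\}$, where $\bm G_0$ is integral with entries bounded by $H$ and $D_0\bm g_0$ is integral. Suppose that $X_0$ consists of the points of $E_0$ that satisfy given blocks with $t=0$, and that $(\z(\zt),\tau(\zt))$ is $D_0$-regular at all their vertices.

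Then there are integers $D_k\le D_0\Delta^{(2n+2)k}$ such that $E_k$ has a description of the same kind with $D_k$ in place of $D_0$, and $D_k\rho_j$ is integral for $j<k$. Every vertex of the returned set has a common denominator of at most $D_0\Delta^{(2n+1)(n+1)}$.
\end{lemma}
\begin{proof}
We use induction on $k$, and choose each $D_k$ to be a multiple of its predecessor. For $j\le k$, the polytope \eqref{regblock} for $E_j$ is defined by an integral matrix with entries bounded by $H$. Its right-hand sides are multiples of $1/D_k$. By Cramer's rule its vertices are $D_k$-regular.

By \eqref{fme}, the problem of round $k$ is therefore a linear program in $(\x,t)$. Its coefficients are integers bounded by $H$, and each right-hand side is $D_k$-regular. The value $\rho_k$ is attained at a vertex, which is determined by $n+1$ rows. Hence $D_kq'\rho_k$ is integral for some $q'\le\Delta^{n+2}$.

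The set $F^*$ in Lemma~\ref{lem:next} is defined by a subfamily of these rows, with $t=\rho_k$. Its affine hull is obtained by turning at most $n$ of them into equations. Their coefficients are still bounded by $H$. Their right-hand sides become integral when multiplied by $D_kq'q''$, for some $q''\le\Delta^n$. Take $D_{k+1}=D_kq'q''$.

When the algorithm stops, $k\le n$ and the returned set is defined by rows with $D_k$-regular right-hand sides. A vertex is determined by $n$ of them, so it has a common denominator of at most $D_k\Delta^{n+1}$.
\end{proof}

The magnitudes of these numbers are also under control. Each $E_k$ meets $K$, and each $\rho_k$ is a difference of two costs with $\x\in K$, $\z\in U$ and $\|\y\|_\infty\le M$. Thus $\rho_k$ and the echelon form of $E_k$ have size polynomial in $N$, $\log H$ and $\log D_0$.

\subsection{Proof of Lemma~\ref{lem:generic}}\label{app:generic}
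By \eqref{domblock} and \eqref{fme}, the set $X=\{\x:\x\preceq\hat\x\}$ is a polytope defined by inequalities that each have polynomial size. Fix any $\bar\z\in U$. Let $\bar X$ be the set of minimizers of $f(\cdot,\bar\z)$ on $X$, and let $\x^\circ$ lie in its relative interior. Let $\Lambda^\circ$ be the set of maximizers in \eqref{dual} at $(\x^\circ,\bar\z)$, and fix $\lam\in\Lambda^\circ$.

Let $V$ be the space of vectors orthogonal to the normals of the inequalities of $X$ that are tight at $\x^\circ$, and to $\A^\top(\lam-\lam')$ for all $\lam'\in\Lambda^\circ$. These inequalities are tight on all of $\bar X$. Each piece of \eqref{dual} indexed by $\Lambda^\circ$ attains its maximum over $\bar X$ at $\x^\circ$, so it is constant on $\bar X$. Hence $\bar X\subseteq\x^\circ+V$.

For $\vv\in V$ and small $|s|$, the point $\x^\circ+s\vv$ lies in $X$, and $f(\x^\circ+s\vv,\bar\z)$ is affine in $s$. Since $\x^\circ$ is a minimizer, the slope is zero:
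\begin{equation}\label{slope}
(\cc^0+\C\bar\z-\A^\top\lam)^\top\vv=0.
\end{equation}
The space $V$ has a basis of polynomial size, with a bound that does not depend on $\bar\z$. For each basis vector $\vv$, equation \eqref{slope} is thus an affine equation in $\bar\z$ whose size has a polynomial bound that is known in advance.

Now take $\bar\z=\z^\circ+(\varepsilon,\varepsilon^2,\dots,\varepsilon^L)$, where $\z^\circ$ is an interior point of $U$ of polynomial size. If $\C^\top\vv\ne\bm0$, then \eqref{slope} says that $\varepsilon$ is a root of a nonzero polynomial with rational coefficients of polynomial size. Nonzero roots of such polynomials have absolute value at least $2^{-\ell}$, for a polynomially bounded $\ell$ that we can compute. Choose $\varepsilon=2^{-\ell-1}$, with $\ell$ also large enough that $\bar\z\in U$. Then $\C^\top\vv=\bm0$ for every basis vector, and $\C^\top\x$ is constant on $\bar X$. \qed

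\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
Suppose first that $\C=\bm0$. Run Algorithm~\ref{alg:regret} with $E_0=\R^n$ and with $X_0$ given by \eqref{domblock}. Theorem~\ref{thm:regret} and Lemmas~\ref{lem:profile} and~\ref{lem:next} show that at most $n$ ARO problems are solved, and that the last optimal solution is PARO. Lemma~\ref{lem:size} applies with $D_0$ a common denominator of $\hat\x$, and gives the size bound.

Suppose now that $\C\ne\bm0$. Take $\bar\z$ from Lemma~\ref{lem:generic}, and minimize $f(\x,\bar\z)$ subject to $\x\preceq\hat\x$. This is one ARO problem. Let $v$ be its value, and let $\bm\gamma$ be the common value of $\C^\top\x$ over its optimal solutions. Both have polynomial size, since they can be read from an optimal vertex of a linear program with rows \eqref{fme}. Put
\[
X_0=\{\x:\x\preceq\hat\x,\ f(\x,\bar\z)\le v\},\qquad E_0=\{\x:\C^\top\x=\bm\gamma\}.
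\]
The set $X_0$ is saturated, $X_0\subseteq E_0$, and $\dim E_0\le n-1$.

On $E_0$ we have $f(\x,\z)=f^0(\x,\z)+\bm\gamma^\top\z$, where $f^0$ is defined with the certain cost vector $\cc^0$. Regrets against subspaces of $E_0$ are therefore the same for $f$ and $f^0$. Moreover, $X_0$ consists of the points of $E_0$ that satisfy two blocks for $f^0$, obtained by subtracting $\bm\gamma^\top\z$ from $\tau$. Lemma~\ref{lem:size} applies with $H$ and $D_0$ of polynomial size. At most $n-1$ further problems are solved. In both cases no problem has more than $n+1$ blocks. \qed

\subsection{Proof of Corollary~\ref{cor:np}}\label{app:np}
To test an ARO decision $\hat\x$, compute $\x^*$ by Theorem~\ref{thm:main}. Then $\hat\x$ is PARO if and only if $\hat\x\preceq\x^*$, which is one more block to check. The original problem \eqref{P} is the minimization of $t$ subject to the block with $Z=U$ and $\tau=0$. So it suffices to solve problems defined by blocks.

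Each such problem is a linear program whose rows \eqref{fme} have polynomial size. Given a separation oracle, the ellipsoid method finds in polynomial time an optimal solution, and an optimal dual solution supported on rows returned by the oracle \citep[Chapter~6]{GLS88}. The vertices $\zt$ of those rows give a certificate. Finding a violated row is an NP search problem, which proves (i). If $n_y$ is fixed, $\mathcal M$ has polynomially many elements, which can be enumerated. For each of them, a most violated row is found by one linear program over $Z$. This proves (ii). \qed

\subsection{Proof of Theorem~\ref{thm:mixed}}\label{app:mixed}
\emph{Correctness.} Let $\x^+=(\w',\uu')$ be the iterate after $\x$. Then $\x^+\preceq\x$. By Theorem~\ref{thm:regret}, no decision with binary part $\w'$ dominates $\x^+$. Therefore
\begin{equation}\label{shrink}
W(\x^+)\subseteq W(\x)\setminus\{\w'\}.
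\end{equation}
The algorithm thus stops, and it stops at a PARO decision.

\medskip\noindent\emph{The continuous step.} Fix $\w'$. Move its columns of $\A(\z)$ into $\rr(\z)$, and subtract its cost from the function $\tau$ in \eqref{domblock}. The remaining coefficients are certain. We can choose one $H$, with $\log H$ polynomial, that is valid for all binary parts and all iterations. The continuous part $\uu$ of the current iterate enters only the constant terms of the block \eqref{domblock}. So Lemma~\ref{lem:size} applies with $D_0$ a common denominator of $\uu$. The lexicographic minimum is a vertex of the returned set, and it takes at most $n$ further ARO problems to find. Each iteration therefore multiplies the common denominator by at most $\Delta^{(2n+1)(n+1)}$, and the $j$-th iterate has size polynomial in $j$ and the input.

\medskip\noindent\emph{The hashing step.} For fixed $\x$, minimize $h(\w')$ over Stage-1 variables $\x'=(\w',\uu')$, $\z$, $\y$, $\y'$ and $\lam$, subject to the block $\x'\preceq\x$ and to
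\begin{gather*}
\z\in U,\qquad \A(\z)\x+\B\y\le\rr(\z),\qquad \A(\z)\x'+\B\y'\le\rr(\z),\\
\B^\top\lam=\dd,\qquad\lam\le\bm0,\qquad\lambda_i\,(\rr(\z)-\A(\z)\x-\B\y)_i=0\quad\forall i,\\
\cc(\z)^\top\x'+\dd^\top\y'\le\cc(\z)^\top\x+\dd^\top\y-\eta .
\end{gather*}
The second line makes $\y$ optimal for $\x$ at $\z$. Hence, for $\eta>0$, feasibility implies $\x'\prec\x$.

We may bound $\y$, $\y'$ and $\lam$ by numbers of polynomial size. Complementarity is then expressed with binary variables. The only other products are between $\z$ and the binary vector $\w'$, and they have an exact linearization. The function $h$ is expressed by linear equations in bounded integer variables, written in binary. The result is a mixed-binary ARO problem.

It remains to choose $\eta$. Fix $\w'$ and the complementarity pattern. The largest feasible $\eta$ is the value of a linear program in $(\uu',\z,\y,\y')$ and $\eta$. By \eqref{fme}, its rows each have size polynomial in the sizes of $\x$ and the instance. A positive value is therefore at least $2^{-\ell}$, for an $\ell$ that we can compute and that is polynomial in those sizes. With $\eta=2^{-\ell}$, the feasible binary parts are exactly the elements of $W(\x)$.

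\medskip\noindent\emph{The distribution of $\w'$.} Let $W=W(\x)$ be nonempty. The values of $h$ are uniform on $\{0,\dots,2^{p+2}-1\}$ and pairwise independent. Let $\alpha$ be the power of two with $1/4<\alpha|W|\le1/2$. A given element of $W$ is the only one with $h<\alpha2^{p+2}$ with probability at least $\alpha(1-\alpha|W|)\ge3/(16|W|)$. Consequently,
\begin{equation}\label{hit}
\Pr[\w'\in T]\ge\frac3{32}\qquad\text{for every }T\subseteq W\text{ with }|T|\ge|W|/2.
\end{equation}

\noindent\emph{The purely binary case.} Order $W$ so that $\w''$ comes before $\w'$ whenever $\w''\prec\w'$. Let $T$ consist of the first $\lceil|W|/2\rceil$ elements. If $\w'\in T$, then $|W(\w')|+1\le(|W|+1)/2$. Initially $|W|+1\le2^n$, so $n$ such events make $W$ empty. By \eqref{hit}, the expected number of iterations is at most $32n/3+1$. Each solves one ARO problem.

\medskip\noindent\emph{Counting the sets $W(\x)$.} Let $\mathcal W$ be the family of all sets $W(\x)$ with $\x$ feasible. We claim that $\log|\mathcal W|$ is polynomial.

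Call a subset of $\R^k$ \emph{$b$-definable} if it is a Boolean combination of linear inequalities with integer coefficients and constants bounded by $b$. Any coordinate projection of such a set is $(k+1)!\,b^{k+1}$-definable. To see this, write the set as a union of systems of weak and strict inequalities, and apply Fourier-Motzkin elimination to each system. Only combinations given by extreme multiplier vectors are needed. These have at most $k+1$ nonzero entries, each at most $k!\,b^k$.

Fix $\w$ and $\w'$. For feasible $\x$, the relation $\x'\preceq\x$ says that for all $(\z,\y)$ feasible for $\x$, some $\y'$ is feasible for $\x'$ at $\z$ and has no greater total cost. All conditions are linear in $(\uu,\uu',\z,\y,\y')$. Next, $\w'\in W(\w,\uu)$ says that some $\uu'$ satisfies $\x'\preceq\x$ and not $\x\preceq\x'$. This takes three nested projections. Hence membership is decided by a $b$-definable set of vectors $\uu$, where $\log b$ is polynomial and independent of $\w$ and $\w'$.

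So $W(\w,\uu)$ is determined by $\w$ and by the signs at $\uu$ of $s\le(2b+1)^{n+1}$ affine functions. In dimension at most $n$, these have at most $(2s+1)^n$ sign patterns. Thus $|\mathcal W|\le2^p(2s+1)^n$, which proves the claim.

\medskip\noindent\emph{The mixed case.} Divide the run into phases of $J=\lceil11\ln(2|\mathcal W|)\rceil$ iterations. Let $W_0$ be the current set at the start of a phase, and fix $T\in\mathcal W$ with $T\subseteq W_0$ and $|T|>|W_0|/2$. Suppose the current set equals $T$ at the end of the phase. By \eqref{shrink}, it contained $T$ throughout, and no $\w'$ was chosen from $T$. By \eqref{hit}, this has probability at most $(29/32)^J\le1/(2|\mathcal W|)$.

A union bound over $T$ shows that each phase halves $|W(\x)|$ with probability at least $1/2$, conditional on the past. After $p+1$ halvings the set is empty. The expected number of iterations is therefore at most $2(p+1)J+1$, and each fixed moment of this number is polynomial as well. Since problem sizes grow polynomially with the iteration number, their expected total is polynomial. \qed

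\subsection{Proof of Theorem~\ref{thm:hard}}\label{app:hard}
Let $U=[-1,2]$, and let $\Phi$ be a formula in conjunctive normal form with variables $v_1,\dots,v_s$. Define
\[
a_1=z,\qquad a_{i+1}=\min\{3a_i,\,3-3a_i\},\qquad b_i=\min\{1,\max\{0,3a_i-1\}\}.
\]
Give the literal $v_i$ the value $b_i$, and its negation the value $1-b_i$. Let $\sigma$ be the minimum over the clauses of the largest literal value in the clause, and put
\[
\psi_\Phi(z)=\max\{0,\min\{2\sigma-1,\ z+1,\ 2-z\}\}.
\]
Then $0\le\psi_\Phi\le1$, and $\psi_\Phi$ vanishes at both endpoints of $U$.

If $\sigma>1/2$ for some $z$, rounding the $b_i$ satisfies $\Phi$. So $\psi_\Phi\equiv0$ if $\Phi$ is unsatisfiable. The map $a_i\mapsto a_{i+1}$ sends each of $[0,1/3]$ and $[2/3,1]$ onto $[0,1]$. By backward induction, every binary vector occurs as $(b_1,\dots,b_s)$ for some $z\in[0,1]$. So $\psi_\Phi$ attains the value $1$ if $\Phi$ is satisfiable.

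We next write $\psi_\Phi=g-h$, where $g$ and $h$ are computed from $z$ and constants by a program of polynomial length that uses only sums, positive multiples and maxima. This is a standard construction; see, for example, \citet{Hertrich24}. Represent each intermediate value as a difference. Sums and positive multiples act on both parts, negation exchanges the parts, and
\[
\max\{g-h,\ g'-h'\}=\max\{g+h',\ g'+h\}-(h+h').
\]

Given two formulas, write their functions as $\psi_j=g_j-h_j$ for $j=0,1$, and define
\begin{align*}
f(x,z)&=\max\{h_0+h_1,\ g_0+h_1+x-1,\ g_1+h_0-x\}\\
&=h_0+h_1+\max\{0,\ \psi_0+x-1,\ \psi_1-x\}.
\end{align*}
Introduce one recourse variable per instruction of the program for the first expression. Require it to be at least the value of the instruction, with two inequalities for a maximum, and minimize the last variable. Every instruction is nondecreasing in the earlier variables, so the optimal recourse cost is $f$. The parameter $z$ occurs only on the right-hand side.

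The function $f(x,\cdot)$ is convex. Its maximum is at an endpoint of $U$, where it does not depend on $x\in[0,1]$. Hence every $x\in[0,1]$ is ARO. If only the first formula is satisfiable, the last maximum above vanishes identically for $x=0$, and it equals $x$ in some scenario. Then $0$ is the only PARO decision. Likewise, $1$ is the only PARO decision if only the second formula is satisfiable.

An algorithm as in the theorem would therefore select a satisfiable formula from any pair that contains one. As in \citet{Selman79}, apply it to $\Phi\wedge\neg v_1$ and $\Phi\wedge v_1$, keep the selected formula, and continue with $v_2,\dots,v_s$. The resulting assignment satisfies $\Phi$ whenever $\Phi$ is satisfiable. \qed

\subsection{Proof of Theorem~\ref{thm:bits}}\label{app:bits}
Set $x_0=1/4$ and $y_{n+1}=0$, and let $\z=(z_0,\dots,z_n)\in[0,1]^{n+1}$. Minimize the worst case of $y_0$ subject to $0\le x_n\le\dots\le x_1\le x_0$, $y_0\ge y_1$, $y_0\ge2z_0$ and, for $k=1,\dots,n$,
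\[
y_k\ge0,\qquad y_k\ge8(x_{k-1}-z_k),\qquad y_k\ge\pm(x_k-z_kx_{k-1})+\tfrac1{16}y_{k+1}+4(x_{k-1}-z_k).
\]
Then $f=\max\{F_1,2z_0\}$, where $F_{n+1}=0$ and
\[
F_k=\max\{4|z_k-x_{k-1}|,\ I_k\}+4(x_{k-1}-z_k),\qquad I_k=|x_k-z_kx_{k-1}|+\tfrac1{16}F_{k+1}.
\]
For feasible $\x$, backward induction gives two facts. First, $0\le F_k\le8x_{k-1}$, because $1+\frac12+4\le8$. Second, $F_k$ is $8$-Lipschitz in $\x$ in the maximum norm, because $2+\frac12+4\le8$. In particular $F_1\le2$, so every feasible $\x$ has worst-case cost $2$ and is ARO.

Fix $k$ and put $s=x_{k-1}$. We show that $\x$ is dominated unless $s^2/2\le x_k\le2s^2$.

\emph{Case 1: $x_k>2s^2$.} Let $x_j'=\min\{x_j,2s^2\}$ for $j\ge k$, and leave the other entries unchanged. Then $\x'$ is feasible, and $\delta:=x_k-2s^2=\|\x-\x'\|_\infty$. If $z_k\le2s$, the first term of $I_k$ falls by $\delta$ and the second rises by at most $\delta/2$. If $z_k>2s$, then
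\[
I_k(\x',\z)\le(z_ks-2s^2)+s^2\le4|z_k-s|.
\]

\emph{Case 2: $x_k<s^2/2$.} Let $x_k'=s^2/2$, and leave the other entries unchanged. Then $\x'$ is feasible. Put $\delta=x_k'-x_k$. If $z_k\ge s/2$, then $I_k$ again falls by at least $\delta/2$. If $z_k<s/2$, then
\[
I_k(\x',\z)\le s^2/2+s^2/4\le4|z_k-s|.
\]

In both cases $F_k(\x',\z)\le F_k(\x,\z)$ for all $\z$. For $j<k$, the function $F_j$ depends on the changed entries only through $F_{j+1}$, and it is nondecreasing in $F_{j+1}$. Hence $\x'\preceq\x$.

Now take a scenario with $z_0=0$ and $z_j=x_{j-1}$ for $1\le j\le k$. There $F_j=I_j$ for all $j\le k$, at both $\x$ and $\x'$. So the cost falls by at least $16^{1-k}\delta/2$, and $\x'\prec\x$.

Every PARO decision thus satisfies $x_k\ge x_{k-1}^2/2$ and $2x_k\le(2x_{k-1})^2$ for all $k$. Since $2x_0=1/2$, it follows that $0<2x_n\le2^{-2^n}$. \qed

\subsection{Proof of Theorem~\ref{thm:sample}}\label{app:sample}
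Consider the sets $\{\z\in U:f(\x',\z)<f(\x,\z)\}$, where $\x$ and $\x'$ range over the ARO decisions. A vertex in $\Lambda$ is determined by its support, so $|\Lambda|\le2^m$. By \eqref{dual}, whether a fixed $\z$ belongs to such a set is determined by the signs of at most $4^m$ affine functions of $(\x,\x')\in\R^{2n}$. If $k$ scenarios are shattered, then $2^k\le(2k4^m+1)^{2n}$. Since $m\ge n$, the family has VC dimension $O(nm)$.

The $\epsilon$-net theorem \citep{Blumer89} states that, for a family of VC dimension $v$, a sample of size $O((v\log(2/\epsilon)+\log(1/\delta))/\epsilon)$ meets every member of probability greater than $\epsilon$, with probability at least $1-\delta$. Suppose this event occurs, and let $\x'\preceq\x^*$. Then $\x'$ is ARO. By optimality of $\x^*$, the two decisions have equal cost in every sampled scenario. The set on which $\x'$ is strictly better therefore misses the sample, so its probability is at most $\epsilon$. \qed

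\end{document}
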